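\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\title{Monotonic growth of the electron mass in the quantized
space charge layer of Kane semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The self-consistent quantum problem for the space charge region of a Kane
semiconductor is reduced to the minimization of a convex functional. Its
solution is unique and is reached by an iteration with a guaranteed error bound.
For an electron accumulation layer we prove that the mean mass grows with the
density, so that the mobility at constant relaxation time falls. The proof allows
any number of subbands and uses no expansion in the nonparabolicity. It covers all
densities at zero temperature and at fixed entropy per electron. At a fixed
positive temperature it applies under an explicit criterion, which holds for all
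sufficiently large surface potentials. At every temperature the two-band law gives
$\mu_s\le\mu_0/(1+2u/5E_g)$, where $u\ge0$ is the Fermi energy at the surface and
$\mu_0$ is the band-edge mobility. The coefficient $2/5$ is optimal.
\end{abstract}

\section{Variational method of self-consistent calculation}

A gate field bends the bands of a semiconductor and quantizes the motion of
carriers in the space charge region (SCR) \cite{Ando,Stern}. Yafyasov, Ivankiv and
Bogevolnov \cite{YIB} solved the Hartree equations of the SCR numerically for InSb
at room temperature, using the Kane law and a fictitious second border. Along their
computed curves the mean electron mass rises with the surface potential $V_s$ and
the mobility falls. Other nonparabolic calculations are given in
\cite{Takada,King,Dub,Hofer}, and the convergence of iterations is discussed in
\cite{Posv,Hofer}. Uniqueness by convexity is known for a parabolic band
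\cite{Nier}, and a two-band transport model is analysed in \cite{Morandi}.

To our knowledge, neither uniqueness for the energy-dependent Kane equation nor the
growth of the mass has been proved before. The growth is not automatic. Each new
subband brings in light electrons, and in a fixed potential they can lower the mean
mass. We show that the Poisson equation prevents this.

Energies are counted from the Fermi level, $T$ is in energy units, and
$f(E)=1/(1+e^{E/T})$. Put $U(z)=E_F-E_c(z)$. The surface value $u=U(0)$ equals
$qV_s$ up to a constant. An electron of energy $E$ has kinetic energy $x=E+U(z)$ at
depth $z$. Without the small free-electron term, the Kane law \cite{Kane} reads
\begin{equation}
k^2=K(x)=\frac{x(x+E_g)(x+E_g+\Delta)}{P^2(x+a)},\qquad a=E_g+\tfrac23\Delta .
\label{kane}
\end{equation}
The local mass is $m(x)=\hbar^2K'(x)/2$, and $m(0)=m_n$. The limits
$\Delta\to0$ and $\Delta\to\infty$ at fixed $m_n$ both give the two-band law
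\begin{equation}
K(x)=\frac{2m_n}{\hbar^2}\,x\Bigl(1+\frac{x}{E_g}\Bigr),\qquad
m(x)=m_n\Bigl(1+\frac{2x}{E_g}\Bigr).
\label{two}
\end{equation}
Polynomial division in (\ref{kane}) gives
$$
P^2K''(x)=2+\frac{4a\Delta^2}{9(x+a)^3}>0\qquad (x>-a),
$$
so $K$ has a minimum at some $x_0\in(-E_g,0)$. We exclude the light-hole branch by
setting $K(x)=K(x_0)$ for $x<x_0$. This changes the wave equation only beyond the
turning points and removes interband tunnelling. The resulting $K$ is continuously
differentiable, nondecreasing and convex, with $K(0)=0$.

In a crystal occupying $0\le z\le L$ the envelope functions obey
\begin{equation}
\varphi''+K(E+U(z))\varphi=\lambda\varphi,\qquad
\varphi(0)=\varphi(L)=0,\qquad \int_0^L\varphi^2dz=1,
\label{schr}
\end{equation}
with $\lambda=k_\parallel^2$. This problem is nonlinear in $E$, but at fixed $E$ it
is an ordinary eigenvalue problem for $\lambda$. Its eigenvalues $\lambda_i(E)$ are
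simple, and $\lambda_i'(E)=\int K'\varphi_i^2dz$ is positive whenever
$\lambda_i\ge0$. Hence the number of states below $E$, per unit area and with spin,
is
\begin{equation}
\mathcal N(E)=\frac1{2\pi}\sum_i\max\{\lambda_i(E),0\}=:\Phi[U+E].
\label{count}
\end{equation}
It includes the states bound to the surface and the states that extend to the
border. By the variational principle,
$$
2\pi\Phi[Y]=\max\sum_j\int_0^L\bigl[K(Y(z))\chi_j^2-\chi_j'^2\bigr]dz ,
$$
where the maximum is over finite orthonormal families vanishing at $0$ and $L$.
Since $K$ is convex, $\Phi$ is a convex functional of $Y$.

The grand potential of the electrons per unit area is $-\Pi$, where
$$
\Pi[U,T]=\int f(E)\mathcal N(E)\,dE .
$$
For $r>0$ and $T\ge0$ one has
\begin{equation}
\frac{\Pi[U,T]}{r}=\int_{-\infty}^{\infty}\frac{d\xi}{4\cosh^2(\xi/2)}
\int_0^\infty\Phi[U+T\xi-rs]\,ds .
\label{rep}
\end{equation}
To check this, substitute $E=T\xi-rs$ and note that the weight of the set
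$T\xi>E$ is $f(E)$. The argument of $\Phi$ is linear in $(U,T,r)$. Therefore
{\em $\Pi/r$ is jointly convex in $U$, $T$ and $r$}. The monotonicity results
below rest on this property.

The derivatives of $\Pi$ are the electron density and the entropy $S$:
\begin{equation}
\rho_e(z)=\frac{\delta\Pi}{\delta U(z)}
=\frac1{2\pi}\int dE\,f(E)\sum_{\lambda_i(E)>0}K'(E+U(z))\,\varphi_i^2(z),
\label{rho}
\end{equation}
$$
TS=T\frac{\partial\Pi}{\partial T}=-\int Ef'(E)\mathcal N(E)\,dE .
$$
Differentiation under the integral is allowed because each $\lambda_i$ vanishes at
only one energy and $\mathcal N$ grows polynomially. For the same reasons $\rho_e$
depends continuously on $U$ in the uniform norm. We have $S\ge0$, since $-Ef'$ is
odd and positive for $E>0$, and $\mathcal N$ is nondecreasing. At $T=0$, $S=0$. The
tangent inequality for (\ref{rep}) at $(U,T,1)$ is
\begin{equation}
\frac{\Pi[\hat U,\hat T]}{r}\ge\Pi+\int\rho_e(\hat U-U)\,dz+S(\hat T-T)-(r-1)\Pi .
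\label{tan}
\end{equation}

In (\ref{rho}) a state contributes $K'\varphi_i^2/\int K'\varphi_i^2dz$, whereas
Ref.~\cite{YIB} uses $\varphi_i^2$. The factor $K'$ is the known weight for
energy-dependent wave equations \cite{Form}. It is needed already in the classical
limit, where $\varphi_i^2\propto1/k_z$ but the time spent at depth $z$ is
proportional to $K'/k_z$.

Heavy holes are described by the same formulas, with $K$ replaced by
$2m_{hh}x/\hbar^2$ and $U$ by $-U-E_g$. This gives a convex functional $\Pi_{hh}$
with derivative $-\rho_{hh}$. The Poisson equation is
\begin{equation}
U''=\beta\rho,\qquad \rho=\rho_e-\rho_{hh}+N_a-N_d,\qquad
\beta=q^2/\varepsilon_0\varepsilon_{sc}.
\label{pois}
\end{equation}
We prescribe $U(0)=u$, and at the border either the value $U(L)$ or the condition
$U'(L)=0$. Write $\|v\|^2=\int_0^Lv'^2dz$, and let $W=\|U\|^2/2\beta$ be the field
energy.

\begin{theorem}
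For any $u$, $T\ge0$, $L$ and doping, Eqs.~(\ref{schr}), (\ref{rho}) and
(\ref{pois}) have exactly one solution $U_*$. It minimizes
$$
J[U]=W+\Pi+\Pi_{hh}+(N_a-N_d)\int_0^LU\,dz .
$$
For a trial potential $U$ with the prescribed boundary values, let $\tilde U$
solve (\ref{pois}) with the charge $\rho[U]$. Then
\begin{equation}
\bigl\|U_*-\tfrac12(U+\tilde U)\bigr\|\le\tfrac12\|\tilde U-U\| .
\label{err}
\end{equation}
The iteration that replaces $U$ by the minimizer of $J$ on the segment
$[U,\tilde U]$ converges to $U_*$ from every starting point.
\end{theorem}

{\em Proof.} The functional $J-W$ is convex and continuous, so it has an affine
lower bound. With $U(0)$ fixed, $W$ is strictly convex and coercive. Thus $J$ has a
unique minimizer and no other critical point. Its Euler equation is (\ref{pois}).

Convexity of $J-W$ gives
$$
0\le\beta\int(\rho[U]-\rho[U_*])(U-U_*)\,dz=-\int(\tilde U-U_*)'(U-U_*)'\,dz ,
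$$
which is equivalent to (\ref{err}).

The derivative of $J$ at $U$ in the direction $\tilde U-U$ is
$-\|\tilde U-U\|^2/\beta$. The iterates stay bounded in the norm $\|\cdot\|$.
Bounded sets are precompact in the uniform norm, so $\rho$ is uniformly continuous
on them. Hence, for each $\eta>0$, every step with $\|\tilde U-U\|\ge\eta$ lowers
$J$ by at least a fixed amount. There can be only finitely many such steps. So
$\|\tilde U-U\|\to0$, and (\ref{err}) gives convergence. $\Box$

The estimate (\ref{err}) is of the hypercircle type \cite{PS}, and the iteration is
akin to optimal damping \cite{CL}.

\section{Mass and mobility: results and discussion}

We now consider an accumulation layer in which the charge of holes and impurities
is neglected and $U'(L)=0$. The thickness $L$ is arbitrary. Then
$$
U''=\beta\rho_e,\qquad U'(0)=-\beta N,\qquad
N=\int\rho_e\,dz=\int f\mathcal N'dE ,
$$
and $U$ is nonincreasing. We assume $N>0$ and introduce the quantities per electron
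$$
p=\Pi/N,\qquad w=W/N,\qquad \sigma=S/N .
$$
For a function $g(x)$, let $[g]$ denote the integral over $z$ of (\ref{rho}) with
$K'$ replaced by $g$. Then $N=[K']$, and the mean kinetic energy of an electron is
$$
t=[xK']/N .
$$
As in \cite{YIB}, the mobility is defined through the mean mass, with a constant
relaxation time $\tau$:
$$
\overline m=m(t),\qquad \mu_s=q\tau/\overline m,\qquad \mu_0=q\tau/m_n .
$$
For the two-band law $m(x)$ is linear, so $\overline m=[mK']/N$ is exactly the
average of the local mass over the electrons. For the law (\ref{kane}),
$\overline m$ is the mass at the mean kinetic energy. In both cases it increases
strictly with $t$.

The subband masses of \cite{YIB} equal $\int m\varphi_i^2dz$, so that work also
averages the local mass, but with its own weight $\varphi_i^2$. Taken over the
whole layer, the two averages agree to first order in the nonparabolicity. The
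theorems below concern $\overline m$.

Integration by parts gives $\int fE\mathcal N'dE=TS-\Pi$ and
$\int\rho_eU\,dz=uN-2W$. Since $x=E+U$, their sum is $Nt$, so
\begin{equation}
t=u+T\sigma-p-2w .
\label{t}
\end{equation}

We compare two self-consistent layers, 1 and 2, in the same crystal. Write
$\delta X=X_2-X_1$ and $I=\int\delta\rho_e\,\delta U\,dz$. The Poisson equation and
the triangle inequality give
\begin{equation}
\delta u\,\delta N-I=\|\delta U\|^2/\beta\ge2\bigl(\delta\sqrt W\bigr)^2 .
\label{field}
\end{equation}
At equal temperatures $I\ge0$ by convexity. If $\delta u>0$ and $\delta N\le0$,
then (\ref{field}) forces $\delta U\equiv\delta u$. But a uniform increase of $U$
raises $N$. So on an isotherm $N$ increases strictly with $V_s$. By (\ref{field})
the solution also depends continuously on $u$, and hence on $N$.

\begin{theorem}
If $N_2>N_1$, then
\begin{equation}
t_2-t_1\ge p_1\,\frac{N_2-N_1}{N_2+N_1}
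+(\sigma_2-\sigma_1)\,\frac{T_1N_2-T_2N_1}{N_2-N_1}.
\label{main}
\end{equation}
In particular, at $T=0$ the mean mass increases strictly with $V_s$ and the
mobility decreases strictly. They do the same as functions of $N$ along every line
of constant $\sigma$. On every isotherm $t-T\sigma$ increases strictly with $V_s$.
\end{theorem}

{\em Proof.} Apply (\ref{tan}) at layer 1, with $(\hat U,\hat T)=(U_2,T_2)$ and
$r=\sqrt{\Pi_2/\Pi_1}$:
$$
2\sqrt{\Pi_1\Pi_2}-2\Pi_1\ge\int\rho_{e,1}\,\delta U\,dz+S_1\,\delta T .
$$
Adding the same inequality with the layers exchanged, we obtain
$I+\delta S\,\delta T\ge2(\delta\sqrt\Pi)^2$. Together with (\ref{field}) this
gives
\begin{equation}
\delta u\,\delta N+\delta T\,\delta S\ge
2\bigl(\delta\sqrt\Pi\bigr)^2+2\bigl(\delta\sqrt W\bigr)^2 .
\label{key}
\end{equation}
We use twice the Cauchy--Schwarz inequality
$y_1^2/b_1+y_2^2/b_2\ge(y_1+y_2)^2/(b_1+b_2)$, valid for $b_1,b_2>0$:
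\begin{equation}
\frac{(\delta\sqrt W)^2}{\delta N}+\frac{W_1}{N_1}\ge\frac{W_2}{N_2},\qquad
\frac{(\delta\sqrt\Pi)^2}{\delta N/2}+\frac{\Pi_1}{(N_1+N_2)/2}\ge\frac{\Pi_2}{N_2}.
\label{cs}
\end{equation}
Dividing (\ref{key}) by $\delta N$ and inserting (\ref{cs}), we find
$$
\delta u+\frac{\delta T\,\delta S}{\delta N}\ge
2\,\delta w+\delta p+p_1\frac{\delta N}{N_1+N_2}.
$$
Now (\ref{main}) follows from (\ref{t}) and the identity
$$
\delta(T\sigma)-\frac{\delta T\,\delta S}{\delta N}
=\delta\sigma\,\frac{T_1N_2-T_2N_1}{\delta N}.
$$
This last term vanishes when $\sigma_1=\sigma_2$, and it equals $T\delta\sigma$ on
an isotherm. $\Box$

The proof does not refer to individual subbands. The conclusion therefore holds
across every threshold at which a new subband starts to fill.

At room temperature the entropy term in (\ref{main}) has to be controlled. This can
be done through the counting function (\ref{count}).

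\begin{theorem}
On an isotherm with $T>0$,
\begin{equation}
\frac{dt}{dN}\ge\frac1{4N^2}\int\bigl[2f(E)-E^2f''(E)\bigr]\mathcal N(E)\,dE ,
\label{iso}
\end{equation}
where the left side is the lower right derivative. Thus $\overline m$ increases
strictly, and $\mu_s$ decreases strictly, on any interval of $V_s$ where the
integral is positive. For every $T$ and $L$ there is a $u_0$ such that it is
positive for all $u\ge u_0$.
\end{theorem}

{\em Proof.} Put $\psi(s)=\Pi[U,sT]/s=s^{-1}\int f(E/s)\mathcal N(E)\,dE$. Its
first two derivatives at $s=1$ are
$$
H=TS-\Pi=-\int(f+Ef')\mathcal N\,dE,\qquad
D=\int(2f+4Ef'+E^2f'')\mathcal N\,dE .
$$
Take two nearby layers with $\delta N>0$, and let $\epsilon=\delta N/2N_2$.
Inequality (\ref{tan}) with $\hat T=rT$ and $r=1\pm\epsilon$ gives
$$
\psi_2(1+\epsilon)\ge\Pi_1+\int\rho_{e,1}\,\delta U\,dz+\epsilon H_1,
$$
$$
\psi_1(1-\epsilon)\ge\Pi_2-\int\rho_{e,2}\,\delta U\,dz-\epsilon H_2 .
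$$
We add these and expand in $\epsilon$. Since $\psi''$ is continuous in $s$ and $U$,
$$
I+2\epsilon\,\delta H\ge-\epsilon^2D+o(\epsilon^2).
$$
By (\ref{t}), $t=u-2w+H/N$. By (\ref{field}) and (\ref{cs}),
$\delta(u-2w)\ge I/\delta N$. Therefore
$$
\delta t\ge\frac{I+2\epsilon\,\delta H}{\delta N}-\frac{H_1\,\delta N}{N_1N_2}
\ge-\Bigl(H+\frac D4\Bigr)\frac{\delta N}{N^2}+o(\delta N),
$$
which is (\ref{iso}). A continuous function with a positive lower right derivative
is strictly increasing.

It remains to treat large $u$. We use fixed units, and $c,C,A$ denote positive
constants independent of $u$. For $y\ge0$ one has $cy^2\le K(y)\le C(1+y)^2$ and
$K'(y)\le C(1+y)$. Cutting $[0,L]$ with Neumann or Dirichlet conditions gives two
estimates.
\begin{itemize}
\item[(a)] A Neumann piece of length $\ell$ on which $E+U\le y$ has no positive
eigenvalues if $y\le0$. Otherwise it has at most $1+C\ell(1+y)$ of them, each at
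most $C(1+y)^2$.
\item[(b)] If $U\ge y$ on $[0,\ell]$ and $y\ell\ge A$, with $A$ large enough, then
$\mathcal N(E)\ge cy^3\ell$ for $-y/2\le E\le0$. Hence $\Pi\ge cy^4\ell$.
\end{itemize}

Let $G(u)=\min J=W+\Pi$. The trial potential $u\max\{1-uz,0\}$ and estimate (a)
give $G\le Cu^3$. Next take $\ell=2A/u$. If $U(\ell)\ge u/2$, then (b) gives
$\Pi\ge cu^3$. If not, then $W\ge u^2/8\beta\ell$. In both cases $G\ge cu^3$.
Convexity of $J$ gives $G(0)\ge G(u)-Nu$, so
$$
N\ge cu^2 .
$$

Now take $\ell=u^{-1/5}$ and $y=U(\ell)$. Either $y\ell<A$, or (b) gives
$y^4\ell\le Cu^3$. In both cases $y\le Cu^{4/5}$. Cutting at $\ell$ and using (a),
we see that (\ref{schr}) has at most $C(u^{4/5}+|E|)$ positive eigenvalues. Each
has $\lambda_i'\le K'(u+E)$, so $\mathcal N'(E)\le Cu^{9/5}(1+E^2)$. Since
$N=-\int f'\mathcal N\,dE$, it follows that
$$
\bigl|\mathcal N(E)/N-1\bigr|\le Cu^{-1/5}(1+|E|^3).
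$$
Hence $N^{-1}\int E^2f''\mathcal N\,dE$ tends to $\int E^2f''dE=0$, because $f''$
is odd. On the other hand $N^{-1}\int f\mathcal N\,dE\to\infty$ by Fatou's lemma.
So the integral in (\ref{iso}) is positive for large $u$. $\Box$

The weight in (\ref{iso}) is positive below the Fermi level, so only states above
that level can spoil the sign. The criterion needs a single self-consistent
solution and no differentiation with respect to $V_s$.

The size of the effect can be bounded with no condition on the degeneracy.

\begin{theorem}
For every $T\ge0$, $L$ and $\varepsilon_{sc}$,
\begin{equation}
\tfrac15(u+T\sigma)\le t\le u+T\sigma .
\label{five}
\end{equation}
Hence $\mu_s\le q\tau/m(u/5)$ for $u\ge0$. For the two-band law this reads
\begin{equation}
\mu_s\le\frac{\mu_0}{1+2u/5E_g}.
\label{ceil}
\end{equation}
\end{theorem}

{\em Proof.} The upper bound in (\ref{five}) follows from (\ref{t}). For the lower
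bound, put
$$
Z=\frac1{2\pi}\int dE\,f(E)\sum_{\lambda_i>0}\int\varphi_i'^2dz .
$$
Equation (\ref{schr}) gives $[K]=\Pi+Z$. Convexity and $K(0)=0$ give $xK'\ge K$.
Hence $Nt\ge\Pi+Z$.

The function $\Psi=\varphi'^2+(K-\lambda)\varphi^2$ satisfies
$\Psi'=K'U'\varphi^2$ and $\int\Psi\,dz=2\int\varphi'^2dz$. Integrating $z\Psi'$ by
parts gives the virial relation
$$
2\int\varphi'^2dz=L\varphi'(L)^2-\int zK'U'\varphi^2dz .
$$
We drop the border term, sum over the states and use the Poisson equation:
$$
2Z\ge-\int zU'\rho_e\,dz=-\frac1{2\beta}\int z\,(U'^2)'\,dz=W .
$$
Thus $t\ge p+w/2$. By (\ref{t}), $u+T\sigma=t+p+2w\le5t$. $\Box$

The coefficient $1/5$ cannot be raised. It is approached in the electric quantum
limit \cite{Ando}, that is, for $T=0$, $L\to\infty$ and small $N$. There the band is
parabolic and the border term vanishes, so $t=p+w/2$ and $5t-u=3p$. Moreover
$p\propto N$ while $u\propto N^{2/3}$.

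The bound (\ref{five}) also holds in an inversion layer with a uniform depletion
field $F\ge0$. Let $\bar z$ be the centroid of the electrons and $W$ the energy of
their own field. The two relations used above become
$$
u+T\sigma=t+p+2w+qF\bar z,\qquad t\ge p+\tfrac12(w+qF\bar z),
$$
and the conclusion is unchanged.

For InSb, with $E_g=0.165$\,eV, Eq.~(\ref{ceil}) gives $\mu_s\le0.58\,\mu_0$ at
$u=0.3$\,eV. This holds at any temperature and with no surface scattering. Here
$\mu_0$ is the band-edge value, which exceeds the thermal bulk mobility.

Three questions are left open. First, monotonicity on an isotherm is not proved at
weak degeneracy, where the integral in (\ref{iso}) can be negative, and we have not
evaluated $u_0$ for InSb. Second, holes and doping are included in Theorem~1 but
not in Theorems 2--4. These theorems apply to the intrinsic crystal of \cite{YIB}
only when the induced electrons dominate the charge. Third, interband tunnelling,
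spin splitting and any dependence of $\tau$ on $V_s$ lie outside the model.

Within this model, the fall of the mobility found numerically in \cite{YIB} is a
general property of degenerate accumulation layers. It follows from the convexity
of the Kane law and from the Poisson equation, whatever the material constants.

\end{document}
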